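# Certification of linear optical quantum states with one fixed interferometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A photonic state preparation device is useful only if its output can be checked. The relevant figure of merit is the fidelity to the class of states obtained by sending indistinguishable photons through a given interferometer. Known witnesses either restrict the noise, draw a new random interferometer for every run, or need a number of samples that grows with the photon number $n$. We give a witness with none of these limitations. It consists of the inverse target interferometer, one fixed network of at most five beam splitter layers, and click detectors. For every input state, including states with entangled internal degrees of freedom or wrong photon numbers, its rejection probability $q$ and the fidelity $F$ obey $q\le 1-F\le 120\,q$. The sample complexity is therefore optimal up to a constant. We extend the witness to arbitrary Fock inputs, and we show that a fixed list of settings, of length independent of $n$, estimates the infidelity of single-photon targets to any relative accuracy. We also prove that the expander connectivity of our network is necessary.

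## I. Introduction

Linear optical quantum computing (LOQC) and boson sampling rely on the interference of many photons. Tomography of the resulting states is out of reach, so one settles for a fidelity witness, which is a measurement that bounds the fidelity to the intended state from below. Photon detectors do not resolve internal degrees of freedom such as frequency, and all permutation symmetric internal states interfere in the same way. The intended "state" is thus a class of states.

Schadow *et al.* [1] formalized this as the LOQC fidelity. They bounded it by combining two experiments, a check of the mode occupations and an indistinguishability witness. Their preferred witness uses the suppression laws of the Fourier transform [2,3]. It requires the distinguishability noise to have a positive partition representation, meaning that the photons behave like a mixture of configurations in which each pair is identical or orthogonal. For such noise its sample complexity is independent of $n$ [1,4].

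Two later works relax the noise model, given the promise of exactly one photon in each input mode. Robbio *et al.* [5] certify an infidelity $\delta$ from an optimal $\mathcal O(1/\delta)$ samples. For separable internal states they use one Fourier interferometer, and for general states they use a new random interferometer in each run. They ask whether a few fixed interferometers suffice for general states, and whether multiply occupied modes can be treated. Ref. [1] also leaves the latter case open. Shchesnovich [6] bounds the indistinguishability of general internal states inside a fixed generic interferometer. For Haar random interferometers his sample bound is polynomial in the numbers of photons and modes and in the inverse precision.

Here we show that one fixed interferometer reaches the optimal sample complexity with no promise on the state (Thm. 1). A single rejection rule covers distinguishability, misplaced photons and wrong photon numbers, and click detectors suffice. Thm. 2 treats arbitrary Fock inputs, at a cost that depends only on the largest occupation number. Thm. 3 extends the estimator of Ref. [5] to the full LOQC fidelity and derandomizes its choice of settings. Thm. 4 shows that any fixed network with the guarantee of Thm. 1 must connect its inputs like an expander graph.

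Several ingredients come from earlier work. Splitting photons among parallel Hong-Ou-Mandel (HOM) tests [7] arranged on a graph goes back to Refs. [8,9]. Englbrecht *et al.* [10] bounded the weight of the symmetric subspace using two-particle data. Shchesnovich [6] applied Aldous' spectral gap theorem [11] to the same problem. The description of a test by its gap comes from state verification [12].

These ideas control the *mean number* of failed HOM tests. Up to $n/2$ tests can fail together, so the mean alone gives a rejection probability only of order $\delta/n$. Our main technical step is an operator second-moment bound that removes this factor of $n$. It plays the role that the detectability lemma plays in the verification of frustration-free ground states [13].

Sec. II sets up the network and proves the four theorems. Sec. III compares the witness with earlier ones under the criteria of Ref. [1], and Sec. IV discusses what remains open. The appendices contain the graph construction and the finite-sample analysis.

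## II. Certification with fixed linear optics

We first fix notation for partially distinguishable photons and define the quantities to be certified. We then describe the measurement and derive its guarantees.

### A. Partially distinguishable photons

The operator $\hat a^\dagger_{i,\kappa}$ creates a photon in external mode $i\in\{1,\dots,m\}$ and internal basis state $\kappa$. The internal space $\mathcal H$ may have any dimension of at least two. An interferometer $U$ acts through $\hat V_U:\hat a^\dagger_{i,\kappa}\mapsto\sum_jU_{ji}\hat a^\dagger_{j,\kappa}$, and detectors do not resolve $\kappa$.

Let $\mathbf n=(n_1,\dots,n_m)$ be an occupation list with $n$ photons, and let $P_{\mathbf n}$ project onto this occupation. Label the photons $\alpha=1,\dots,n$. Let $d(\alpha)$ be the mode of photon $\alpha$, and let $B_i$ be the set of photons in mode $i$. Write $\mathcal H_{\mathbf n}\subseteq\mathcal H^{\otimes n}$ for the vectors that are invariant under permutations within each $B_i$. The map

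$$
\psi\mapsto|\mathbf n;\psi\rangle=\frac1{\sqrt{\prod_in_i!}}\sum_{\boldsymbol\kappa}\psi_{\boldsymbol\kappa}\prod_{\alpha=1}^n\hat a^\dagger_{d(\alpha),\kappa_\alpha}|0\rangle \tag{1}
$$

is an isometry from $\mathcal H_{\mathbf n}$ onto the range of $P_{\mathbf n}$.

On $\mathcal H^{\otimes n}$, let $J_{\alpha\beta}$ exchange two tensor factors, and let $h_{\alpha\beta}=(1-J_{\alpha\beta})/2$. Let $\Pi_{\rm sym}$ project onto the fully symmetric subspace.

We use two known facts. The first is the HOM effect. Suppose photons $\alpha$ and $\beta$ enter the two ports of a two-mode unitary $w$ alone. The component with one photon in each output has internal state

$$
(w_{11}w_{22}+w_{12}w_{21}J_{\alpha\beta})\,\psi . \tag{2}
$$

If $J_{\alpha\beta}\psi=\psi$ and $w$ is balanced, this vanishes. If $J_{\alpha\beta}\psi=-\psi$, it equals $\det(w)\psi$, so a coincidence is certain for every $w$.

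For the second fact, take symmetric weights $c_{\alpha\beta}\ge0$ and define their spectral gap

$$
\lambda(c)=\min\Big\{\sum_{\alpha<\beta}c_{\alpha\beta}(f_\alpha-f_\beta)^2:\ \sum_\alpha f_\alpha=0,\ \sum_\alpha f_\alpha^2=1\Big\}.
$$

Aldous' conjecture, proved by Caputo, Liggett and Richthammer [11], says that the interchange process with rates $c$ has spectral gap $\lambda(c)$. Every irreducible representation of $S_n$ occurs in the regular representation, so the theorem implies

$$
\sum_{\alpha<\beta}c_{\alpha\beta}(1-J_{\alpha\beta})\ \ge\ \lambda(c)\,(1-\Pi_{\rm sym}). \tag{3}
$$

### B. Fidelity and gap of a test

A target is specified by $U$ and $\mathbf n$. We take the first $r\ge2$ modes to be occupied and the others empty, and we write $n_{\max}=\max_in_i$. The *single-photon target* has $r=n$. Let $\Pi$ project onto the vectors $|\mathbf n;\psi\rangle$ with $\psi$ fully symmetric.

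**Definition 1 (LOQC fidelity [1]).** The target class consists of the states $\hat V_U\tau\hat V_U^\dagger$ with $\tau=\Pi\tau\Pi$. The LOQC fidelity $F_{\rm LO}(\rho)$ is the largest squared Uhlmann fidelity between $\rho$ and a member of this class.

With $\tilde\rho=\hat V_U^\dagger\rho\hat V_U$, one has [1,5]

$$
F_{\rm LO}(\rho)=\operatorname{tr}(\tilde\rho\,\Pi). \tag{4}
$$

Indeed, monotonicity of the fidelity under the measurement $\{\Pi,1-\Pi\}$ gives the upper bound, and $\tau\propto\Pi\tilde\rho\Pi$ attains it.

**Definition 2 (Gap of a test).** A test that rejects with probability $q=\operatorname{tr}(\tilde\rho\,Q)$ has gap $\nu>0$ if

$$
\nu\,(1-\Pi)\le Q\le1-\Pi \tag{5}
$$

on the whole Fock space. Equivalently, $q\le1-F_{\rm LO}(\rho)\le q/\nu$ for all $\rho$.

Run such a test on

$$
N\ge\frac{\ln(1/\varepsilon)}{\nu\,(1-T)} \tag{6}
$$

independent copies, and accept if no copy is rejected. Target states are always accepted. A state with $F_{\rm LO}<T$ is accepted with probability at most $[1-\nu(1-T)]^N\le\varepsilon$. This is a $(T,\varepsilon)$-certification test in the sense of Ref. [1]. App. B gives the certificate when some copies are rejected.

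### C. Measurement setup and witnesses

As in Ref. [1], the certifier has a trusted interferometer that leaves internal states untouched. Its unused input ports are in the vacuum. It first applies $U^\dagger$, and the rest is built from a loopless multigraph $G$ on the $r$ occupied modes. We write $A_{ij}$ for the number of edges between $i$ and $j$, $A_{\max}$ for the largest of these numbers, and $g=\lambda(A)$.

1. *Splitting.* Each occupied mode is divided into arms $x$ with transmissivities $t_x$ that sum to one. The mode has one arm for each incident edge. Its remaining arms are called *monitors*. A mode $i>r$ is left whole and counts as a monitor.
2. *Coupling.* The two arms of each edge meet on a balanced beam splitter, called the *coupler* of that edge.

All monitors and coupler outputs are detected. The test rejects if the detection pattern contains a *violation*, as specified in the theorems below.

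A *routing* $\omega$ sends every photon to one arm of its own mode. We make $\omega$ random by letting the photons choose independently, with probabilities $t_x$. Let $\mathbf k(\omega)$ be the resulting list of arm occupations, and let $p(\mathbf k)$ be its distribution. Expanding Eq. (1) shows that, for any input occupation $\mathbf n'$, the splitting stage acts as

$$
|\mathbf n';\psi\rangle\mapsto\sum_{\mathbf k}\sqrt{p(\mathbf k)}\,|\mathbf k;\psi\rangle . \tag{7}
$$

The photons in $|\mathbf k;\psi\rangle$ are labelled according to any routing with occupations $\mathbf k$. There are $\prod_in'_i!/\prod_xk_x!$ such routings. They all give the same vector because $\psi\in\mathcal H_{\mathbf n'}$.

Different terms of Eq. (7), and different input occupations, can interfere at the couplers. The first lemma lets us ignore this when proving lower bounds. Let $R$ be the rejection projector pulled back through the couplers. Its range consists of the states of the arms that are rejected with certainty.

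**Lemma 1 (Reduction to random routing).** For each arm occupation $\mathbf k$, let $R_{\mathbf k}$ be a projector with $R_{\mathbf k}\le P_{\mathbf k}$ and $R_{\mathbf k}\le R$. Then every vector $|\Psi\rangle=\sum_{\mathbf n'}|\mathbf n';\psi_{\mathbf n'}\rangle$ satisfies

$$
\langle\Psi|Q|\Psi\rangle\ge\sum_{\mathbf n'}\mathbb E_\omega\,\langle\mathbf k(\omega);\psi_{\mathbf n'}|R_{\mathbf k(\omega)}|\mathbf k(\omega);\psi_{\mathbf n'}\rangle . \tag{8}
$$

*Proof:* The ranges of the $R_{\mathbf k}$ are mutually orthogonal subspaces of the range of $R$. Hence $R\ge\sum_{\mathbf k}R_{\mathbf k}$. Evaluate this inequality on the split state using Eq. (7). There are no cross terms, because each $\mathbf k$ arises from exactly one $\mathbf n'$. $\square$

For a wrong occupation $\mathbf n'\ne\mathbf n$, we take $R_{\mathbf k}=P_{\mathbf k}$ if $\mathbf k$ alone forces a violation, and $R_{\mathbf k}=0$ otherwise.

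Now consider the correct occupation. We say that mode $i$ *points along* an edge if exactly one of its photons is routed to that edge and all its other photons go to monitors. An edge is *active* if both endpoints point along it. Define

$$
K(\omega)=\sum_{\text{active edges}}h_{\alpha\beta},
$$

where $\alpha$ and $\beta$ are the two photons on the edge. Active edges share no vertices, so $K$ is a sum of commuting projectors on $\mathcal H^{\otimes n}$. Let $S(\omega)$ project onto its support, which is the span of their ranges.

In both witnesses below, a coincidence on an active edge is a violation. By Eq. (2) we may therefore let $R_{\mathbf k(\omega)}$ act as $S(\omega)$ on the internal state. The correct occupation then contributes $\langle\psi_{\mathbf n}|\mathbb ES|\psi_{\mathbf n}\rangle$ to Eq. (8).

**Lemma 2 (Gap of parallel HOM tests).** Suppose that mode $i$ points along each of its edges with probability $u_i\in[u_-,u_+]$. Put $\gamma=g\,u_-^2/(2n_{\max})$. Then, for all $\psi\in\mathcal H_{\mathbf n}$,

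$$
\langle\psi|\mathbb ES|\psi\rangle\ge\frac{\gamma}{1+A_{\max}u_+^2+\gamma}\,\langle\psi|(1-\Pi_{\rm sym})|\psi\rangle . \tag{9}
$$

*Proof:* For a pair of modes $e=\{i,j\}$, let $K_e$ be the part of $K$ that comes from edges between $i$ and $j$. Its mean is

$$
H_e=\frac{A_{ij}u_iu_j}{n_in_j}\sum_{\alpha\in B_i,\,\beta\in B_j}h_{\alpha\beta},\qquad0\le H_e\le A_{\max}u_+^2 .
$$

Put $H=\sum_eH_e=\mathbb EK$.

*Second moment.* A mode points along at most one edge. Hence $K_e^2=K_e$, and $K_eK_{e'}=0$ when $e$ and $e'$ share exactly one mode. When $e$ and $e'$ are disjoint, $K_e$ and $K_{e'}$ are independent. Summing over ordered pairs gives

$$
\mathbb EK^2=H+\sum_{e\cap e'=\emptyset}H_eH_{e'}
=H+H^2+\sum_eH_e^2-\sum_i\Big(\sum_{e\ni i}H_e\Big)^2 .
$$

The second equality holds because the last sum contains $H_eH_{e'}$ exactly $|e\cap e'|$ times. That sum is positive semidefinite, and $H_e^2\le A_{\max}u_+^2H_e$. Therefore

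$$
\mathbb EK^2\le H^2+\zeta H,\qquad\zeta=1+A_{\max}u_+^2 . \tag{10}
$$

*From moments to a probability.* Let $Y=(H+\zeta)^{-1}$, which is not random. Since $SK=KS=K$,

$$
0\le(S-KY)^\dagger(S-KY)=S-KY-YK+YK^2Y .
$$

Taking expectations and using Eq. (10), we find

$$
\mathbb ES\ \ge\ 2HY-Y(H^2+\zeta H)Y=H(H+\zeta)^{-1}. \tag{11}
$$

*Gap of $H$.* Set $c_{\alpha\beta}=A_{ij}u_iu_j/(2n_in_j)$ for $\alpha\in B_i$ and $\beta\in B_j$ with $i\ne j$. Set $c_{\alpha\beta}=\gamma$ for two photons in the same mode. Exchanges within a mode act trivially on $\mathcal H_{\mathbf n}$, so on that space $H$ equals the left side of Eq. (3).

Let $\sum_\alpha f_\alpha=0$. Let $\phi_i$ be the mean of $f$ on $B_i$, and let $\bar\phi=\frac1r\sum_i\phi_i$. By convexity, the pairs in different modes contribute to $\sum_{\alpha<\beta} c_{\alpha\beta}(f_\alpha-f_\beta)^2$ at least

$$
\frac{u_-^2}2\sum_{i<j}A_{ij}(\phi_i-\phi_j)^2\ge\frac{gu_-^2}2\sum_i(\phi_i-\bar\phi)^2\ge\gamma\sum_in_i(\phi_i-\bar\phi)^2\ge\gamma\sum_in_i\phi_i^2 .
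$$

The last step uses $\sum_in_i\phi_i=0$. The pairs inside $B_i$ contribute $\gamma n_i\sum_{\alpha\in B_i}(f_\alpha-\phi_i)^2$. The total is at least $\gamma\sum_\alpha f_\alpha^2$, so $\lambda(c)\ge\gamma$.

The operator $H$ preserves $\mathcal H_{\mathbf n}$ and annihilates the symmetric vectors. By Eq. (3), it is at least $\gamma$ on their orthogonal complement in $\mathcal H_{\mathbf n}$. Since $x/(x+\zeta)$ increases with $x$, Eq. (11) gives Eq. (9). $\square$

We can now state the main result.

**Theorem 1 (LOQC fidelity from one fixed interferometer).** Consider the single-photon target with $n\ge2$. Split each of the first $n$ modes equally into $D$ arms, of which at least $M\ge2$ are monitors. Use click detectors, and count the following as violations:

- (a) both outputs of a coupler click;
- (b) two monitors of the same mode click;
- (c) a mode $i>n$ clicks;
- (d) for some $i\le n$, there is no click in any monitor of $i$ or at any coupler incident to $i$.

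This test has gap

$$
\nu=\min\Big\{\frac{g}{2D^2+2A_{\max}+g},\ \frac{M(M-1)}{D^2}\Big\}. \tag{12}
$$

For every $n\ge2$ there is a graph, with $D=10$, for which

$$
q\ \le\ 1-F_{\rm LO}(\rho)\ \le\ 120\,q\qquad\text{for all states }\rho . \tag{13}
$$

Hence $\lceil120\ln(1/\varepsilon)/(1-T)\rceil$ copies give a $(T,\varepsilon)$-certification test.

*Proof:* Take a vector in the range of $\Pi$. In every term of Eq. (7), the arms of each mode $i\le n$ hold exactly one photon, and the other modes are empty. This excludes (b), (c) and (d), and Eq. (2) excludes (a). Thus $R$ annihilates every term, so $Q\Pi=0$. Together with $0\le Q\le1$, this gives $Q\le1-\Pi$.

For the lower bound we use Lemma 1. At the correct occupation, Lemma 2 applies with $u_\pm=1/D$ and $n_{\max}=1$, and it gives the first entry of Eq. (12). Any other occupation $\mathbf n'$ falls into one of three cases.

1. Some mode $i>n$ is occupied. Then (c) is certain.
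2. Some mode $i\le n$ holds at least two photons. Two given photons of that mode go to different monitors with probability at least $M(M-1)/D^2$. This forces (b).
3. No mode holds more than one photon, and some mode $i\le n$ is empty. There are at most $D-M$ edges at $i$, and each receives a photon with probability at most $1/D$. So (d) is forced with probability at least $M/D\ge M(M-1)/D^2$.

Adding the contributions in Eq. (8) gives $Q\ge\nu(1-\Pi)$.

App. A provides, for every $n\ge2$, a graph with degrees at most $8$, $A_{\max}\le7$ and $g\ge9/5$. With $D=10$ and $M=2$, Eq. (12) gives $\nu\ge\min\{1.8/215.8,\,1/50\}>1/120$. The number of copies follows from Eq. (6). $\square$

A ten-way splitter is a binary tree of depth four. After $U^\dagger$, each photon therefore meets at most five beam splitters, whatever the value of $n$.

With multiply occupied modes, a coincidence is no longer proof of an error, since both photons may come from the same side. Counting the photons in the monitors removes this ambiguity.

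**Theorem 2 (Arbitrary Fock inputs).** Let $\mathbf n$ be any occupation list with $r\ge2$ occupied modes, and let $G$ be the graph of App. A on $r$ vertices. Give each edge arm of mode $i$ the transmissivity $1/(10n_i)$, and send the remainder to a single monitor. Use number-resolving detectors, and count the following as violations:

- (a′) both outputs of a coupler between $i$ and $j$ click, while the monitors of $i$ and $j$ read $n_i-1$ and $n_j-1$;
- (b′) the monitor of some mode $i\le m$ reads more than $n_i$;
- (c′) the total count differs from $n$.

This test has gap $1/(600\,n_{\max})$.

*Proof:* For a vector in the range of $\Pi$, (b′) and (c′) are impossible. Consider a term of Eq. (7) with the monitor readings in (a′). Modes $i$ and $j$ each have exactly one photon outside their monitors. A coupler between them thus receives at most one photon per port, and Eq. (2) excludes a coincidence. Hence $Q\le1-\Pi$.

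The monitor of an occupied mode has transmissivity $\theta_i\ge1-4/(5n_i)\ge1/5$. The inequality $\ln(1-x)\ge-x/(1-x)$ gives $\theta_i^{\,n_i-1}\ge e^{-4/5}$. At the correct occupation, therefore,

$$
u_i=\frac{\theta_i^{\,n_i-1}}{10}\in\Big[\frac{e^{-4/5}}{10},\frac1{10}\Big].
$$

Since $e^{8/5}<5$ and $g\ge9/5$, Lemma 2 applies with $\gamma\ge0.0018/n_{\max}$ and $A_{\max}u_+^2\le0.07$. The constant in Eq. (9) is at least $0.0018/(1.0718\,n_{\max})>1/(600\,n_{\max})$.

Now let $\mathbf n'\ne\mathbf n$. If its total is not $n$, then (c′) is certain. Otherwise $n'_i>n_i$ for some $i$. If $i>r$, then (b′) is certain. If $i\le r$, then $n_i+1$ given photons all reach the monitor with probability $\theta_i^{\,n_i+1}\ge e^{-4/5}/25>1/60$, which forces (b′). Lemma 1 completes the proof. $\square$

Thm. 1 determines the infidelity up to a constant factor. That factor can be brought arbitrarily close to one with a bounded number of settings. We measure a mode transformation by counting photons in its eigenbasis, as in Refs. [5,14]. We add sign flips to test the occupations, and we use an expander to obtain one short list of settings that works for all states at once.

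**Theorem 3 (Estimation with a fixed list of settings).** There is a universal constant $C$ with the following property. For every single-photon target with $n\ge2$ and every $0<\eta\le1/2$, there is a list of at most $\eta^{-C}$ interferometers on $m$ modes. A uniformly chosen member of the list, followed by photon counting, yields a score $X\in[-1,1]$ with

$$
|\mathbb EX-F_{\rm LO}(\rho)|\le\eta\,[1-F_{\rm LO}(\rho)]\qquad\text{for all states }\rho . \tag{14}
$$

*Proof:* Let $P'$ project onto the states with exactly $n$ photons, all in the first $n$ modes. For an $n\times n$ signed permutation matrix $w$, let $\chi(w)$ be the product of its nonzero entries. Then $\pi(w)=\chi(w)\hat V_w$ is a unitary representation on the range of $P'$, and $\pi(w)\Pi=\Pi$.

The setting for $w$ applies $U^\dagger$ and then changes to an eigenbasis of $w$, with eigenvalues $z_1,\dots,z_n$. If the counts $s_x$ show $n$ photons, all in the first $n$ modes, set $X=\chi(w)\operatorname{Re}\prod_xz_x^{s_x}$. Otherwise set $X=0$. Then

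$$
\mathbb EX=\operatorname{Re}\operatorname{tr}(\tilde\rho\,ZP'),
$$

where $Z$ is the average of $\pi(w)$ over the list. Since $Z\Pi=\Pi Z=\Pi$, the operator $Z-\Pi$ is supported on the range of $P'-\Pi$. So Eq. (14) follows once $\|Z-\Pi\|\le\eta$.

Let $\Pi_S$ project onto the vectors in the range of $P'$ that are invariant under all permutations of the first $n$ modes. At the correct occupation, these permutations just permute the internal tensor factors. Hence $\Pi_S$ commutes with $P_{\mathbf n}$, and $\Pi_SP_{\mathbf n}=\Pi$.

Kassabov [15, Thm. 2] constructed generating sets of $S_n$, of size bounded independently of $n$, whose Cayley graphs are expanders with a constant independent of $n$. The lazy random walks on these graphs thus have a uniform spectral gap. Taking all walks of a sufficiently large constant length gives a multiset of at most $L$ permutations, with $L$ universal. Its average $\Gamma$ under $\pi$ obeys $\|\Gamma-\Pi_S\|\le1/20$.

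Next choose an odd $k$ with $1\le k<n$ and $|k-n/2|\le1$. It satisfies $2k(n-k)/[n(n-1)]\ge1/2$. For $n\ge4$ this follows from $k(n-k)\ge n^2/4-1$, and for $n=2,3$ it holds with $k=1$. Let $w_0$ flip the signs of $k$ modes, and put $\Theta=[1+\pi(w_0)]/2$.

Let $\bar\Theta$ be the average of $\Theta$ under conjugation by mode permutations, so that $\Pi_S\Theta\Pi_S=\Pi_S\bar\Theta\Pi_S$. On the occupation $\mathbf n'$, the operator $\bar\Theta$ is the scalar $\Pr[\,|I\cap\mathcal E|\text{ is even}\,]$. Here $I$ is a uniformly random $k$-subset of $\{1,\dots,n\}$, and $\mathcal E=\{i\le n:n'_i\text{ is even}\}$. There are three cases.

- If $\mathcal E$ is empty, then $\mathbf n'=\mathbf n$, because the total is $n$. The scalar is $1$.
- If $\mathcal E=\{1,\dots,n\}$, the scalar is $0$, because $k$ is odd.
- Otherwise pick $i\in\mathcal E$ and $j\notin\mathcal E$. With probability at least $1/2$, the set $I$ contains exactly one of them. On that event, exchanging $i$ and $j$ flips the parity. The scalar is therefore at most $3/4$.

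It follows that $\|\Pi_S\Theta\Pi_S-\Pi\|\le3/4$, and so

$$
\|\Gamma\Theta\Gamma-\Pi\|\le\frac34+\frac2{20}=\frac{17}{20}.
$$

Take $Z=(\Gamma\Theta\Gamma)^l$ with $l=\lceil\ln(1/\eta)/\ln(20/17)\rceil$. Then $Z-\Pi=(\Gamma\Theta\Gamma-\Pi)^l$ has norm at most $\eta$. Moreover, $Z$ is an average of $\pi$ over a list of at most $(2L^2)^l\le\eta^{-C}$ signed permutations. $\square$

For independent copies the runs can be grouped by setting, so the interferometer is programmed at most $\eta^{-C}$ times. App. B bounds the number of runs. We have not evaluated $C$ and do not claim that it is small.

The network of Thm. 1 is shallow, but it connects distant modes. This cannot be avoided.

**Theorem 4 (Expansion is necessary).** Consider any test of the single-photon target that consists of $U^\dagger$, a fixed interferometer $W$ with vacuum ancillas, and a decision based on photon counts. For inputs $j,l\le n$ define

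$$
c_{jl}=\sum_x\frac{|W_{xj}|^2\,|W_{xl}|^2}{\sum_{i\le n}|W_{xi}|^2},
$$

omitting outputs $x$ for which the denominator vanishes. If the test has gap $\nu$, then $\nu\le\lambda(c)$. If $W$ consists of $\ell$ layers of nearest-neighbour elements on a line, then $\nu\le12\ell^2/(n^2-1)$.

*Proof:* Let $\hat b^\dagger_{j,\kappa}=\sum_xW_{xj}\hat a^\dagger_{x,\kappa}$, and let $0$ and $1$ be orthogonal internal states. Take real $f$ with $\sum_jf_j=0$ and $\sum_jf_j^2=1$, and any real numbers $y_x$. Define

$$
|\Phi\rangle=\prod_{j\le n}\hat b^\dagger_{j,0}|0\rangle,\qquad
|\Psi\rangle=\sum_jf_j\,\hat b^\dagger_{j,1}\hat b_{j,0}|\Phi\rangle,\qquad
|\Psi'\rangle=\sum_xy_x\,\hat a^\dagger_{x,1}\hat a_{x,0}|\Phi\rangle .
$$

The unit vector $|\Psi\rangle$ is the output of a state with $F_{\rm LO}=0$, so it is rejected with probability at least $\nu$. The vector $|\Phi\rangle$ is the output of a target state, so the rejection operator annihilates it. That operator also annihilates $|\Psi'\rangle$, because $\hat a^\dagger_{x,1}\hat a_{x,0}$ commutes with all photon counts. The vectors $\hat b_{j,0}|\Phi\rangle$ are orthonormal, so

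$$
\nu\le\big\||\Psi\rangle-|\Psi'\rangle\big\|^2=\sum_{j,x}|W_{xj}|^2(f_j-y_x)^2 . \tag{15}
$$

Choose $y_x$ to be the mean of $f_j$ with weights $|W_{xj}|^2$. The right side becomes $\sum_{j<l}c_{jl}(f_j-f_l)^2$, which proves the first claim.

On a line, the inputs have distinct integer positions $x_j$ with mean $\bar x$. Hence $\sigma^2=\sum_j(x_j-\bar x)^2\ge n(n^2-1)/12$. Take $f_j=(x_j-\bar x)/\sigma$ and $y_x=(x-\bar x)/\sigma$. Since $W_{xj}=0$ for $|x-x_j|>\ell$, Eq. (15) gives $\nu\le n\ell^2/\sigma^2$. $\square$

## III. Comparing fidelity witnesses

Ref. [1] assesses witnesses by their assumptions on the state, their sample complexity, their tightness and their semi-device independence. We take these in turn. Table I summarizes the first two.

| Witness | Promise on the state | Settings | Detectors | Copies |
|---|---|---|---|---|
| Fourier and reversibility [1,4] | Positive partition representation | 2 | Number-resolving | $\mathcal O(1/\delta^2)$ |
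| Fourier [5] | One photon per mode, separable | 1 | Number-resolving | $\mathcal O(1/\delta)$ |
| Randomized [5] | One photon per mode | New in each run | Number-resolving | $\mathcal O(1/\delta)$ |
| Marginal bunching [6] | One photon per mode | 1 | Number-resolving | $\mathrm{poly}(n,m,1/\delta)$ |
| Thm. 1 | None | 1 | Click | $\mathcal O(1/\delta)$ |
| Thm. 2 (any Fock input) | None | 1 | Number-resolving | $\mathcal O(n_{\max}/\delta)$ |

*Table I. Guarantees for certifying an infidelity $\delta=1-T$ at fixed confidence.*

### A. Assumptions on the state

The noise assumption of the Fourier witness cannot simply be dropped. With one photon per mode, the Fourier test passes every internal state that is invariant under the cyclic shift [5,14].

For $n=3$, the totally antisymmetric state is such a state, and it has $F_{\rm LO}=0$. For $n\ge4$, consider the basis vectors with two photons in internal state $1$ and the rest in state $0$. Let $\varphi_1$ and $\varphi_2$ be the sums of those vectors in which the two photons are at cyclic distance one and two, respectively. The symmetric vectors with this composition span a single line. Some nonzero combination of $\varphi_1$ and $\varphi_2$ is orthogonal to that line, so it has $F_{\rm LO}=0$ and passes with certainty.

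Permutation twirling leaves $\operatorname{tr}(\tilde\rho\,\Pi)$ unchanged. These examples therefore also contradict the last assertion of Thm. 2 in Ref. [1], according to which the Fourier bound holds for the twirl of an arbitrary state. Our test rejects each of them with probability at least $1/120$.

### B. Sample complexity

The scaling in Thm. 1 is optimal, as is known [5,12]. To see this, mix a target state, with weight $F<T$, and a state orthogonal to the target class. Any test on $N$ copies that accepts the target with probability at least $1-\varepsilon$ accepts the mixture with probability at least $(1-\varepsilon)F^N$. A $(T,\varepsilon)$-certification test thus needs

$$
N\ge\frac{\ln[(1-\varepsilon)/\varepsilon]}{\ln(1/T)}.
$$

For $T\ge1/2$ and $\varepsilon\le1/4$, this matches Thm. 1 up to a constant.

### C. Tightness

The factor $120$ in Eq. (13) mostly reflects the small chance that a given pair of photons meets. The certificate itself loses much less under common noise.

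Consider the orthogonal-bad-bit model, in which each photon is independently orthogonal to all others with probability $\xi$. The true fidelity is $1-(n-1)\xi$ to first order in $\xi$. Let $n$ be even and let $G$ be $d$-regular. Only violation (a) can occur, and a union bound over the edges gives

$$
q\le\frac{nd}2\cdot\frac1{D^2}\cdot\frac{1-(1-\xi)^2}2\le\frac{nd\,\xi}{2D^2}.
$$

For even $n$, the network in Eq. (13) has $d=7$ and $D=10$. Its certificate is therefore $1-120q\ge1-4.2\,n\xi$.

A larger degree tightens the certificate. Take the $d$-regular graph quoted in App. A, with $M=\lceil\sqrt d\,\rceil+1$ and $D=d+M$. Then $A_{\max}\le d$ and $d-2\sqrt{d-1}\le g\le2d$. The first entry of Eq. (12) is the smaller one, and

$$
1-\frac q\nu\ \ge\ 1-\frac{d+2}{d-2\sqrt{d-1}}\;n\xi .
$$

The prefactor tends to one as $d$ grows, uniformly in $n$. In that limit the bound agrees to first order with the value $(1-\xi)^n$ that Ref. [1] certifies by assuming this noise model.

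### D. Semi-device independence and loss

The lower bound on $Q$ uses the couplers in only two ways: they conserve photon number, and antisymmetric pairs always give coincidences. Both properties hold for every two-mode unitary. The certificate $F_{\rm LO}\ge1-q/\nu$ of Thms. 1 and 2 thus remains valid for arbitrarily miscalibrated couplers and arbitrary phases in the arms. Unbalanced couplers can cause good states to be rejected, but they cannot produce a false certificate. The inverse $U^\dagger$ and the splitting ratios must still be trusted.

So far the detectors have been ideal. Inefficient detectors would trigger violation (d) on good states, but a mild promise makes (d) unnecessary.

**Corollary 1 (Inefficient detectors).** Suppose $\rho$ contains at least $n$ photons with certainty. Let the detectors have unknown and possibly different efficiencies, each at least $\eta_{\rm d}$ and independent of the internal state. Then the test of Thm. 1, using only violations (a)–(c), satisfies

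$$
\eta_{\rm d}^2\,\nu\,[1-F_{\rm LO}(\rho)]\le q\le1-F_{\rm LO}(\rho).
$$

*Proof:* Every wrong occupation with at least $n$ photons falls under case 1 or case 2 in the proof of Thm. 1. The claim therefore holds for ideal detectors. Inefficiency deletes photons independently from the ideal detection pattern, and this cannot create any of (a)–(c). Each of these violations is witnessed by at most two photons, so it survives with probability at least $\eta_{\rm d}^2$. $\square$

The overhead is $\eta_{\rm d}^{-2}$ for all $n$. By comparison, postselecting on the detection of all $n$ photons at efficiency $\eta_{\rm d}$ costs a factor $\eta_{\rm d}^{-n}$. The two-particle method of Ref. [6] also avoids such postselection.

## IV. Discussion and outlook

We have shown that the LOQC fidelity of an arbitrary state can be certified with one fixed interferometer, click detectors, and a number of copies that is optimal up to a constant. The noise model of Ref. [1] and the random reconfiguration of Ref. [5] are both unnecessary. With number-resolving detectors the same design covers all Fock inputs, at a cost independent of the total photon number when the occupations are bounded.

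Earlier methods keep some advantages. Our network uses ten detectors per photon and needs long-range connections. If a source is known to emit a separable state with one photon per mode, the Fourier test of Ref. [5] has a much better constant and uses only $n$ modes. The method of Ref. [6] works inside the interferometer of the experiment and needs no inverse.

Several questions remain open. We have not optimized the constant $120$, and we do not know the largest gap that a single interferometer can reach for large $n$. We also do not know whether the factor $n_{\max}$ in Thm. 2 is necessary. Targets without a definite photon number, such as those of Gaussian boson sampling, are not covered.

## Appendix A: Graphs for every number of modes

Marcus, Spielman and Srivastava [16, Thm. 1.1] proved the following. For every $d\ge3$ and every even $r$, there is a $d$-regular bipartite multigraph on $r$ vertices whose adjacency eigenvalues, apart from the two trivial ones $\pm d$, are less than $2\sqrt{d-1}$ in absolute value. Such a graph has $g\ge d-2\sqrt{d-1}$. It can be found in polynomial time [17].

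**Lemma 3 (Graphs of degree at most eight).** For every $r\ge2$ there is a loopless multigraph on $r$ vertices with degrees at most $8$, $A_{\max}\le7$ and $g\ge9/5$.

*Proof:* For even $r$ take $d=7$ above, which gives $g\ge7-2\sqrt6>2.1$. For $r=3,5,7$ take the complete graph, which has $g=r$.

For odd $r\ge9$, take the graph on $r-1$ vertices and join a new vertex $z$ to a set $I$ of eight distinct old vertices. Given $f$, subtract a constant so that $f$ sums to zero over the old vertices. Then

$$
\begin{aligned}
\sum_{i<j}A_{ij}(f_i-f_j)^2&\ge2.1\sum_{i\ne z}f_i^2+\sum_{i\in I}(f_i-f_z)^2\\
&\ge1.8\sum_{i\ne z}f_i^2+\sum_{i\in I}\big[0.3f_i^2+(f_i-f_z)^2\big].
\end{aligned}
$$

Each bracket is at least $\frac3{13}f_z^2$, and $24/13>1.8$. The form is therefore at least $1.8\sum_if_i^2\ge1.8\sum_i(f_i-\bar f)^2$, where $\bar f$ is the mean over all vertices. $\square$

## Appendix B: Finite statistics

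Let a test with gap $\nu$ reject a fraction $\bar q$ of $N$ independent copies of $\rho$, and put $x=\sqrt{2\ln(1/\varepsilon)/N}$. The multiplicative Chernoff bound shows that $q\le\bar q+x\sqrt q$, except with probability $\varepsilon$. This inequality implies $\sqrt q\le x+\sqrt{\bar q}$, and hence $q\le\bar q+x\sqrt{\bar q}+x^2$. With probability at least $1-\varepsilon$, therefore,

$$
F_{\rm LO}(\rho)\ge1-\frac1\nu\left[\bar q+\sqrt{\frac{2\bar q\ln(1/\varepsilon)}N}+\frac{2\ln(1/\varepsilon)}N\right].
$$

For Thm. 3, write $F=F_{\rm LO}(\rho)$ and assume $F<1$. The variable $1-X$ lies in $[0,2]$. By Eq. (14), its mean $y$ lies between $(1-F)/2$ and $3(1-F)/2$. The Chernoff bound for the sample mean $\bar X$ gives

$$
\Pr\big[\,|1-\bar X-y|>\eta y\,\big]\le2e^{-N\eta^2y/6}.
$$

Hence $N\ge12\ln(2/\varepsilon)/[\eta^2(1-F)]$ runs ensure $|\bar X-F|\le3\eta(1-F)$ with probability at least $1-\varepsilon$.
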